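\documentclass{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\e}{{\epsilon}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title[The distortion between lattices]{The distortion between two lattices of fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11H55, 11Y16, 68Q17}
\keywords{Lattice distortion problem, positive definite quadratic forms, NP-completeness}

\begin{abstract}
Let $L$ and $M$ be positive definite lattices of rank $n$. Their {\it distortion} is the least condition number of a linear map that carries $L$ onto $M$. Bennett, Dadush and Stephens-Davidowitz left open how well it can be computed in polynomial time when $n$ is fixed. We answer this question. The distortion can be computed exactly in polynomial time if $n\le 3$, whereas the corresponding decision problem is NP-complete for every fixed $n\ge 4$. For every fixed $n$, a map that is optimal up to a factor $1+\e$ can be found in time polynomial in the length of the input and in $1/\e$.
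\end{abstract}

\maketitle

\section{Introduction}

For positive definite quadratic forms $f$ and $g$ in $n$ variables with rational coefficients, let $L=(\z^n,f)$ and $M=(\z^n,g)$ be the corresponding lattices. A matrix $U\in\GL_n(\z)$ defines a linear map $T=T_U$ between the Euclidean spaces $L\otimes\rr$ and $M\otimes\rr$ such that $T(L)=M$. We put
$$
\kappa(U)=\Vert T\Vert\,\Vert T^{-1}\Vert=\left(\max_{x\ne0}\frac{g(Ux)}{f(x)}\Big/\min_{x\ne0}\frac{g(Ux)}{f(x)}\right)^{1/2},
$$
where $\Vert\cdot\Vert$ is the operator norm. The {\it distortion} between $L$ and $M$ is
$$
D(L,M)=\min_{U\in\GL_n(\z)}\kappa(U),
$$
and $U$ is called {\it optimal} if it attains this minimum. Thus $D(L,M)=1$ precisely when $L$ and $M$ are similar.

When the rank is fixed, the classical computational problems on lattices are tractable. Shortest and closest vectors can be found in polynomial time (see \cite{lll}, \cite{le}), and Haviv and Regev \cite{hr} test whether two lattices are isometric in time $n^{O(n)}$ times a polynomial in the length of the input.

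The problem of computing $D(L,M)$ was introduced by Bennett, Dadush and Stephens-Davidowitz \cite{bds} under the name {\it lattice distortion problem}. Using the reduced bases of Seysen \cite{se}, they approximate $D(L,M)$ within a factor $n^{O(\log n)}$ in single exponential time. They also prove that approximation within any constant factor is NP-hard under randomized reductions, when $n$ is allowed to grow. They leave open whether any factor $n^{o(\log n)}$ can be achieved by an algorithm that runs in polynomial time for each fixed $n$, and they point to the lack of a description of nearly optimal maps. The difficulty is that the number of matrices $U$ with $\kappa(U)\le 2D(L,M)$ may be exponential in the length of the input, even for $n=2$.

Here we determine the complexity of the problem in every fixed rank. In Section 2 we show that, with respect to reduced bases, some matrix with entries at most $\e^{-c(n)}$ is optimal up to a factor $1+\e$. This gives a fully polynomial approximation scheme for every fixed $n$ (Corollary \ref{fptas}). In Section 3 we find an optimal matrix in polynomial time for $n\le3$ (Theorem \ref{ternary}). In Section 4 we prove that deciding whether $D(L,M)\le c$ is NP-complete, under deterministic reductions, for every fixed $n\ge4$ (Theorem \ref{hard}). Our exponent $c(n)$ is very large, and we do not improve the running time of \cite{bds} as a function of $n$.

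The rank $n$ is always fixed. The constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $n$. We write
$$
f(x)=\vert ASx\vert^2\quad\text{and}\quad g(x)=\vert BRx\vert^2,
$$
where $S$ and $R$ are upper triangular unipotent real matrices, and $A=\diag(a_1,\dots,a_n)$ and $B=\diag(b_1,\dots,b_n)$ contain the Gram--Schmidt lengths. In orthonormal coordinates we then have
\begin{equation}\label{T}
T=BZA^{-1},\qquad\text{where}\quad Z=RUS^{-1}.
\end{equation}
We also put
$$
t_i=b_i/a_i,\qquad t_+=\max_i t_i,\qquad t_-=\min_i t_i.
$$
The form $f$ is called {\it reduced} if the entries of $S$ are $O(1)$ and $a_i\ll a_j$ for $i\le j$. The algorithm of \cite{lll} makes a form reduced in polynomial time. For a reduced form, the $i$-th successive minimum is $\asymp a_i$, and the dual basis in reverse order is reduced, with Gram--Schmidt lengths $a_n^{-1},\dots,a_1^{-1}$.

We will often use the following fact. If the rows and the columns of a matrix are divided into blocks and all off-diagonal blocks are replaced by zero, then the operator norm does not increase.

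\section{Nearly optimal maps between lattices}

In this section $f$ and $g$ are reduced. The second part of the first lemma is known: a version with explicit constants is in \cite{bds}, and the analogous statement for the Riemannian metric is Siegel's conjecture, proved by Ding \cite{di}.

\begin{lem}\label{entries}
Let $U\in\GL_n(\z)$, $V=U^{-1}$, $\alpha=\Vert T_U\Vert$ and $\beta=\Vert T_U^{-1}\Vert$.
\begin{itemize}
\item[(i)] We have $\vert U_{ij}\vert\ll\alpha a_j/b_i$ and $\vert V_{ij}\vert\ll\beta b_j/a_i$.
\item[(ii)] An optimal matrix exists. If $U$ is optimal, then $\alpha\asymp t_+$ and $\beta\asymp 1/t_-$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{T}, $\vert Z_{kl}\vert\le\alpha a_l/b_k$. Since $U=R^{-1}ZS$, the entry $U_{ij}$ is a combination with bounded coefficients of the $Z_{kl}$ with $k\ge i$ and $l\le j$. This proves (i) for $U$, and the case of $V$ is symmetric.

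Since $U$ is invertible, for each $i$ there are $k\ge i$ and $l\le i$ with $U_{kl}\ne0$. Hence (i) gives $\alpha\gg t_+$, and similarly $\beta\gg1/t_-$. For $U=I$, the matrix $Z$ is bounded and upper triangular, so $\kappa(I)\ll t_+/t_-$. Therefore every $U$ with $\kappa(U)\le\kappa(I)$ has $\alpha\asymp t_+$ and $\beta\asymp1/t_-$. By (i), there are only finitely many such $U$.
\end{proof}

\begin{defn}
A set $\Sigma\subset\{1,\dots,n\}^2$ is called a {\it corner} if $(i,j)\in\Sigma$, $k\ge i$ and $l\le j$ imply $(k,l)\in\Sigma$.
\end{defn}

The next lemma makes a matrix small while preserving a corner of the matrix and a corner of its inverse.

\begin{lem}\label{completion}
Let $\Sigma$ and $\Sigma'$ be corners and let $m\ge2$ be an integer. Let $U\in\GL_n(\q)$ and $V=U^{-1}$. Assume that $mU$ and $mV$ are integral, that $\vert U_{ij}\vert\le m$ on $\Sigma$, and that $\vert V_{ij}\vert\le m$ on $\Sigma'$. Then there is a matrix $U'$ such that
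\begin{enumerate}
\item $\det U'=\det U$ and $U'-U\in mM_n(\z)$;
\item $U'$ agrees with $U$ on $\Sigma$, and $U'^{-1}$ agrees with $V$ on $\Sigma'$;
\item all entries of $U'$ are at most $m^{O(1)}$ in absolute value.
\end{enumerate}
\end{lem}

\begin{proof}
We call a quantity small if it is bounded by $m^{O(1)}$. Note that the hypotheses remain true when $m$ is replaced by a positive multiple of $m$. We use induction on $n$. For $n=1$ we take $U'=U$. Let $n\ge2$.

First, assume that $U$ vanishes on $\Sigma$ and $V$ vanishes on $\Sigma'$. These conditions define a Zariski closed subset $\mathcal X$ of $\GL_n$, which is stable under left and right multiplication by the group $\mathcal B$ of upper triangular matrices. Let $\mathcal Bw\mathcal B$ be the Bruhat cell of $U$, and let $w=s_{i_1}\cdots s_{i_\ell}$ be a reduced word, so that $\ell\le n^2$. If $P_i$ is the minimal parabolic subgroup attached to $s_i$, then the closure of $\mathcal Bw\mathcal B$ is $P_{i_1}\cdots P_{i_\ell}\mathcal B$ (see Chapter 8 of \cite{sp}). So this product lies in $\mathcal X$. Since $\SL_2(\z)$ is transitive on $\mathbb P^1(\q)$, we have $P_i(\q)=\SL_2(\z)\mathcal B(\q)$, where $\SL_2$ is placed in rows and columns $i,i+1$. Hence
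$$
U=g_1\cdots g_\ell\, b,\qquad g_k\in\SL_2(\z)\subset P_{i_k},\quad b\in\mathcal B(\q).
$$
The matrices $mb$ and $mb^{-1}$ are integral, so the diagonal of $b$ is small. Reduce the other entries of $b$ modulo $m^2$. Replace each $g_k$ by a small element of $\SL_2(\z)$ congruent to it modulo $m^2$. The new product lies in $\mathcal X$ and has the required properties.

Next, assume that $U$ does not vanish on $\Sigma$. Choose $(i,j)\in\Sigma$ with $p=U_{ij}\ne0$ and with $i-j$ maximal. Put $r_l=U_{il}$ and $c_k=U_{kj}$. Then $r_l=0$ for $l<j$ and $c_k=0$ for $k>i$, and all these positions lie in $\Sigma$. Consider the Schur complement
$$
W=\left(U_{kl}-c_kr_l/p\right)_{k\ne i,\ l\ne j}.
$$
Its inverse is obtained from $V$ by deleting row $j$ and column $i$. Observe that
\begin{equation}\label{alt}
\text{if $(k,l)\in\Sigma$, then $k>i$, or $l<j$, or both $(k,j)$ and $(i,l)$ lie in $\Sigma$.}
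\end{equation}
Hence the entries of $W$ on $\Sigma$ are at most $m+m^3$. The integer $m_1=(m^2p)^4$ is small, and the induction hypothesis applies to $W$ and $m_1$, with the corners induced by $\Sigma$ and $\Sigma'$. Let $W'$ be the resulting matrix.

We now look for vectors $r'\in r+m_1\z^n$ and $c'\in c+m_1\z^n$ that agree with $r$ and $c$ at the positions in $\Sigma$ and satisfy
\begin{align}
\sum_{l\ge j}r'_lV_{lk}&=\delta_{ik}\qquad\text{whenever }(j,k)\in\Sigma',\label{row}\\
\sum_{k\le i}V_{lk}c'_k&=\delta_{lj}\qquad\text{whenever }(l,i)\in\Sigma'.\label{col}
\end{align}
Only entries of $V$ on $\Sigma'$ occur here. After choosing small representatives of the two cosets and clearing denominators, we obtain a system of linear equations over $\z$ with small coefficients. It is solvable, since $r$ and $c$ satisfy all the conditions. A solvable integral system has a solution bounded by a constant times the largest minor of its augmented matrix \cite{gs}. So we may take $r'$ and $c'$ small.

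Let $U'$ have $r'$ as row $i$, $c'$ as column $j$, and $W'_{kl}+c'_kr'_l/p$ as its other entries. Then (1) and (3) hold, and $U'$ agrees with $U$ on $\Sigma$ by \eqref{alt}. Let $V'=U'^{-1}$. Outside row $j$ and column $i$, this matrix is $W'^{-1}$, so there it agrees with $V$ on $\Sigma'$. Comparing \eqref{row} with $U'V'=I$ gives $V'_{jk}=V_{jk}$ for $(j,k)\in\Sigma'$ with $k\ne i$. Comparing \eqref{col} with $V'U'=I$ gives $V'_{li}=V_{li}$ for $(l,i)\in\Sigma'$ with $l\ne j$. If $(j,i)\in\Sigma'$, then \eqref{row} for $k=i$ now gives $V'_{ji}=V_{ji}$. This proves (2).

Finally, assume that $V$ does not vanish on $\Sigma'$. Apply the preceding case to $V$, with $m^{2n}$ in place of $m$, and let $U'$ be the inverse of the resulting matrix $V'$. Then $U'$ is small, and
$$
U'-U=(\det U)(\operatorname{adj}V'-\operatorname{adj}V)\in m^{-n}\cdot m^{2n}m^{-(n-2)}M_n(\z)\subset mM_n(\z).
$$
So (1)--(3) hold in this case too.
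\end{proof}

\begin{thm}\label{bounded}
There is a constant $c(n)$ with the following property. For any reduced forms $f,g$ and any $0<\e\le\frac12$, there is a matrix $U'\in\GL_n(\z)$ with entries at most $\e^{-c(n)}$ in absolute value such that
$$
\kappa(U')\le(1+\e)D(L,M).
$$
\end{thm}

\begin{proof}
Let $U$ be optimal, and let $V,\alpha,\beta$ be as in Lemma \ref{entries}. Put $\hat a_j=\max_{l\le j}a_l\asymp a_j$, define $\hat b_j$ in the same way, and let
$$
\rho_{ij}=\alpha\hat a_j/\hat b_i\qquad\text{and}\qquad\rho'_{ij}=\beta\hat b_j/\hat a_i.
$$
Choose $c_1=c_1(n)$ so that, whenever Lemma \ref{completion} is applied to a unimodular matrix with $m=K^2$, the entries of $U'$ and $U'^{-1}$ are at most $K^{c_1}$. Put $e=\max(c_1+1,2n)$, taking $c_1$ to be an integer. Let $C$ be a large constant, and put $K_0=\lceil C/\e\rceil$ and $K_{s+1}=K_s^e$. One of the intervals $(K_s,K_{s+1}]$ with $0\le s\le2n^2$ contains none of the numbers $\rho_{ij},\rho'_{ij}$. Let $K=K_s$ for this $s$, so that $K\le\e^{-O(1)}$.

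The sets
$$
\Sigma=\{(i,j):\rho_{ij}\le K\}\qquad\text{and}\qquad\Sigma'=\{(i,j):\rho'_{ij}\le K\}
$$
are corners. By Lemma \ref{entries}, the hypotheses of Lemma \ref{completion} hold with $m=K^2$. We obtain $U'\in\GL_n(\z)$. Let $T=T_U$ and $T'=T_{U'}$. By \eqref{T}, $T'$ agrees with $T$ on $\Sigma$. Outside $\Sigma$ we have $\rho_{ij}>K^e$, and hence
$$
\vert T'_{ij}\vert\ll K^{c_1}b_i/a_j\ll K^{c_1}\alpha/\rho_{ij}\le\alpha/K.
$$
Thus $\Vert T'\Vert\le\Vert T_\Sigma\Vert+O(\alpha/K)$, where $T_\Sigma$ is obtained from $T$ by replacing the entries outside $\Sigma$ by zero.

We claim that $\Vert T_\Sigma\Vert\le\alpha$. Join row $i$ to column $j$ if the $(i,j)$ entry of $T_\Sigma$ is nonzero. In that case $U_{kl}\ne0$ for some $k\ge i$ and $l\le j$. Hence $\rho_{ij}\ge\rho_{kl}\gg1$, and so $K^{-1}\le\rho_{ij}\le K$. If row $i$ and column $j$ lie in the same connected component, then $\rho_{ij}$ is an alternating product of fewer than $2n$ such numbers and their inverses. Therefore $\rho_{ij}\le K^{2n}\le K^e$, and $(i,j)\in\Sigma$ by the choice of $K$. It follows that, after permuting rows and columns, $T_\Sigma$ is block diagonal and each block is a full submatrix of $T$. This proves the claim.

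Hence $\Vert T'\Vert\le\alpha(1+O(1/K))$. In the same way, $\Vert T'^{-1}\Vert\le\beta(1+O(1/K))$. The theorem follows if $C$ is large enough.
\end{proof}

\begin{cor}\label{fptas}
For every fixed $n$, a matrix $U$ with $\kappa(U)\le(1+\e)D(L,M)$ can be found in time polynomial in the length of the input and in $1/\e$.
\end{cor}

\begin{proof}
Reduce both forms and try all matrices allowed by Theorem \ref{bounded}. The values of $\kappa$ are algebraic numbers of bounded degree, so they can be compared in polynomial time.
\end{proof}

\section{Optimal maps between ternary lattices}

In this section we find an optimal matrix when $n\le3$. We call a set or a function {\it simple} if it is defined by a first order formula over $\rr$ of bounded length whose parameters are rational numbers of polynomial bit size. We use the following known results.

\begin{itemize}
\item[(a)] (See \cite{bpr}.) The value of a simple function at a rational point of polynomial bit size is an algebraic number of bounded degree and polynomial logarithmic height, computable in polynomial time. A continuous simple function on $\rr$ is monotone on each of $O(1)$ intervals covering $\rr$, whose endpoints are computable in polynomial time.
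\item[(b)] (Khachiyan and Porkolab \cite{kp}.) In polynomial time, one can find an integral point in a simple convex set or show that there is none.
\item[(c)] (Flatness, see \cite{kl}.) If a convex body in $\rr^2$ has no integral point in its interior, then some nonzero integral linear form varies by at most $3$ on it.
\end{itemize}

For all functions minimized below, the minimizers lie in a known box of exponential size. By (a), a continuous simple function of one variable can then be minimized over $\z$ in polynomial time. By (a), (b) and binary search, a simple convex function can be minimized over $\z^k$, or over a coset of $2\z^k$, in polynomial time.

Let $f$ and $g$ be reduced. A complete flag of primitive sublattices of $L$ is called {\it good} if its Gram--Schmidt lengths are $\asymp a_1,\dots,a_n$, respectively, and similarly for $M$. For $n=3$, a good flag is determined by a vector of length $\ll a_1$ and a dual vector of length $\ll1/a_3$. These lengths are comparable to the minima of $L$ and of its dual. So there are $O(1)$ good flags, and they can be listed in polynomial time. The same holds for $n=2$.

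\begin{lem}\label{flags}
Let $n=2$ or $3$. If the constants in the definition of a good flag are chosen suitably, then every optimal map carries some good flag of $L$ to a good flag of $M$.
\end{lem}

\begin{proof}
Let $T$ be optimal. Choose distinct indices $i_+$ and $i_-$ with $t_{i_\pm}=t_\pm$. One of them is $1$ or $n$. Passing to the transpose of $T$ reverses the order of the $t_i$, and passing to the inverse replaces each $t_i$ by $1/t_i$. So we may assume that $i_+=1$. Let $x$ be the first basis vector of $L$. By Lemma \ref{entries}, $\vert Tx\vert\ll t_1a_1=b_1$. Hence $Tx$ is a primitive vector of length $\asymp b_1$. This proves the lemma for $n=2$.

Let $n=3$, and let $\bar L$ and $\bar M$ be the projections of $L$ and $M$ orthogonally to $x$ and $Tx$. The successive minima of $\bar M$ are $\ll b_2$ and $\ll b_3$, and their product is $\asymp b_2b_3$. So they are $\asymp b_2,b_3$. Likewise, those of $\bar L$ are $\asymp a_2,a_3$. The induced bijection $\bar T:\bar L\to\bar M$ satisfies
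$$
\Vert\bar T^{-1}\Vert\ll1/t_-\qquad\text{and}\qquad\Vert\bar T\Vert=\vert\det\bar T\vert\,\Vert\bar T^{-1}\Vert\ll t_2t_3/t_-.
$$
If $i_-=2$, then a shortest vector of $\bar M$ has a preimage of length $\ll a_2$. If $i_-=3$, then a shortest vector of $\bar L$ has an image of length $\ll b_2$. In either case, this pair of vectors extends $x$ and $Tx$ to corresponding good flags.
\end{proof}

Let $n=3$. We fix a pair of good flags, bases adapted to them, and one of the eight choices of signs for the basis of $M$. From now on $a_i,b_i,t_i$ refer to these bases. We still have $a_i\ll a_j$ and $b_i\ll b_j$ for $i\le j$, and we will not need bounds for $R$ and $S$. By Lemma \ref{flags}, it is enough to minimize $\kappa$ over the matrices
$$
U=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},\qquad\text{for which}\qquad T=\begin{pmatrix}t_1&p&r\\0&t_2&q\\0&0&t_3\end{pmatrix}.
$$
Here, by \eqref{T},
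$$
p=\frac{b_1}{a_2}(x+x_0),\qquad q=\frac{b_2}{a_3}(y+y_0),\qquad r=\frac{b_1}{a_3}\big(z+\ell(x,y)\big),
$$
with constants $x_0,y_0$ and an affine function $\ell$. Note that $T$ is an affine function of $(x,y,z)$, whereas $T^{-1}$ is an affine function of $(x,y,z')$, where $z'=xy-z$.

\begin{prop}\label{slice}
If the integer $x$ is given, then $\kappa$ can be minimized over $(y,z)\in\z^2$ in polynomial time. The same holds with $x$ and $y$ interchanged.
\end{prop}

\begin{proof}
Fix $x$. Then both $T$ and $T^{-1}$ are affine functions of $w=(y,z)$. Let $w_0$ be the real point at which $q=r=0$. The values of $T$ and $T^{-1}$ at $w_0$ are the block diagonal parts of their values at any other point. So $\Vert T\Vert$ and $\Vert T^{-1}\Vert$ attain their real minima $\alpha_*$ and $\beta_*$ at $w_0$. The function
$$
h(w)=\max\left(\Vert T\Vert/\alpha_*,\ \Vert T^{-1}\Vert/\beta_*\right)-1
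$$
is simple and convex, it vanishes at $w_0$, and
\begin{equation}\label{sandwich}
1+h\le\frac{\kappa}{\alpha_*\beta_*}\le(1+h)^2.
\end{equation}
Compute $h_0=\min_{\z^2}h$. There is an integral point with $\vert q\vert\le b_2/a_3\ll t_3$ and $\vert r\vert\le b_1/a_3\ll t_3$. At this point, the off-diagonal blocks of $T$ and $T^{-1}$ have norms $\ll\alpha_*$ and $\ll\beta_*$. Hence $h_0\ll1$.

If $h_0=0$, then an integral minimizer of $h$ also minimizes $\kappa$. Otherwise the convex body $\mathcal K=\{h\le h_0\}$ has no integral point in its interior. By (c), there is a nonzero $k\in\z^2$ such that $\vert k\cdot(w-w_0)\vert\le3$ for all $w\in\mathcal K$. This is a simple convex condition on $k$, symmetric under $k\mapsto-k$. So we find such a vector by (b), after adding one of the constraints $k_1\ge1$ and $k_2\ge1$.

Let $w$ be an integral minimizer of $\kappa$. By \eqref{sandwich}, $h(w)\le(2+h_0)h_0$. By convexity, $w_0+(w-w_0)/(2+h_0)\in\mathcal K$, and hence $\vert k\cdot(w-w_0)\vert\ll1$. Thus $w$ lies on one of $O(1)$ known lattice lines. On each of them we minimize a function of one variable.

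If $y$ is given, we use the blocks $\{1\},\{2,3\}$ and an integral point with $\vert p\vert,\vert r\vert\ll t_1$. The rest is unchanged.
\end{proof}

\begin{prop}\label{list}
One can compute in polynomial time a list of $O(1)$ integers that contains $x$ or $y$ for every integral minimizer $(x,y,z)$ of $\kappa$.
\end{prop}

\begin{proof}
Put
$$
u=\Vert T\Vert/t_+-1\ge0,\qquad v=t_-\Vert T^{-1}\Vert-1\ge0,\qquad E=u+v+uv.
$$
Then $\kappa=(1+E)t_+/t_-$. Let $E_0$ be the minimum of $E$ on integral points. Let $h_1(p)$ be the value of $\max(u,v)$ when $q$ and $r$ are replaced by zero. Let $h_2(q)$ be its value when $p$ and $r$ are replaced by zero. These functions are convex and even, and they vanish at $0$. Passing to block diagonal parts gives
\begin{equation}\label{lower}
E\ge h_1(p)\qquad\text{and}\qquad E\ge h_2(q).
\end{equation}
Put $m_{ij}=\max(t_i,t_j)$ and
$$
\delta_1=\frac{b_1}{a_2m_{12}},\qquad\delta_2=\frac{b_2}{a_3m_{23}},\qquad\zeta=\frac{b_1}{a_3m_{13}}=\delta_1\delta_2\frac{m_{12}m_{23}}{t_2m_{13}}.
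$$
All three numbers are $O(1)$. Let
$$
\delta=\max(\delta_1,\delta_2)\qquad\text{and}\qquad\mu=\max\big(h_1(b_1/a_2),\,h_2(b_2/a_3)\big).
$$
One of $t_1,t_2$ equals $t_+$ or $t_-$. The length of a suitable row or column of $T$ or $T^{-1}$ therefore gives
\begin{equation}\label{quad}
(1+h_1(p))^2\ge1+(p/m_{12})^2,\quad\text{and similarly}\quad(1+h_2(q))^2\ge1+(q/m_{23})^2.
\end{equation}
In particular, $\mu\gg\delta^2$.

Consider an integral point at which the off-diagonal entries of $Z$ are at most $\frac12$ in absolute value. There $u,v\ll1$. Apart from its $(1,3)$ entry, $T$ is the average of the two matrices used to define $h_1(2p)$ and $h_2(2q)$. The same is true for $T^{-1}$ and the inverses of these two matrices. The $(1,3)$ entries of $T/t_+$ and $t_-T^{-1}$ are at most $\zeta$ in absolute value. Hence $u,v\le\mu+\zeta$ at this point, and
\begin{equation}\label{upper}
E_0\ll\min(1,\mu+\zeta).
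\end{equation}

If $E_0\ll\mu$, then \eqref{lower} and convexity show that every minimizer has $\vert x+x_0\vert\ll1$ or $\vert y+y_0\vert\ll1$. We put all integers within a suitable constant of $-x_0$ or $-y_0$ on the list. This settles the case
$$
\tfrac12\min(t_1,t_3)\le t_2\le2\max(t_1,t_3),
$$
for then $\zeta\le4\delta^2\ll\mu$. It also settles the case when $\delta$ exceeds any given positive constant.

So we assume that $\delta$ is sufficiently small. After interchanging $L$ and $M$ if necessary, which changes the signs of $x$ and $y$, and after scaling, we may also assume that
$$
t_2=1\qquad\text{and}\qquad t:=\max(t_1,t_3)<\tfrac12.
$$
Then $p=\delta_1(x+x_0)$ and $q=\delta_2(y+y_0)$. The norm $\sigma$ of the upper left $2\times2$ block of $T$ satisfies
\begin{equation}\label{two}
(\sigma^2-1)(1-t_1^2/\sigma^2)=p^2,
\end{equation}
and the inverse of this block has norm $\sigma/t_1$. Hence $h_1(p)\ll p^2$, and likewise $h_2(q)\ll q^2$. So $\mu\ll\delta^2$. Moreover, $\zeta\le a_1/a_3\ll a_2/a_3=\delta_2$ and $t\zeta=\delta_1\delta_2$. With $\eta=\delta^2+\zeta$, we obtain from \eqref{upper} that
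\begin{equation}\label{eta}
E_0\ll\eta,\qquad\eta\ll\delta,\qquad t\eta\ll\delta^2.
\end{equation}

Near $p=q=r=0$, the largest singular value of $T$ has multiplicity one. So $u$ is analytic there, uniformly for $t_1,t_3\in[0,\frac12]$. It vanishes when $p=q=0$, it is invariant under $(p,q)\mapsto(-p,-q)$, and for $r=0$ it is even in $p$. Together with \eqref{two}, this gives
$$
u=c_1p^2+c_2q^2+O\big((p^2+q^2)(p^2+q^2+\vert r\vert)\big),
$$
where $c_1=1/(2-2t_1^2)$ and $c_2=1/(2-2t_3^2)$. Define
$$
\Phi=c_1p^2+c_2q^2+v.
$$
This is a simple convex function of $w=(x,y,z')$. We claim that
\begin{equation}\label{model}
\vert E-\Phi\vert\ll\delta^2\quad\text{at every point where $E\ll\eta$ or $\Phi\ll\eta$.}
\end{equation}
Indeed, at such a point $v\ll\eta$ and $p^2+q^2\ll\eta$, by \eqref{lower} and \eqref{quad} or by the definition of $\Phi$. The $(1,3)$ entry of $T^{-1}$ is $(pq-r)/(t_1t_3)$, and it shares a row or a column with the entry $1/t_-$. Hence $\vert pq-r\vert\ll t\sqrt v$, and so $\vert r\vert\ll\eta+t\sqrt\eta$. Therefore $\vert E-\Phi\vert\ll\eta^2+t\eta\ll\delta^2$ by \eqref{eta}.

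Let $\Phi_0=\min_{\z^3}\Phi$, and let $w^*$ be an integral minimizer of $E$. Applying \eqref{model} at $w^*$ and then at an integral minimizer of $\Phi$, we get
$$
\Phi(w^*)\le E_0+O(\delta^2)\le\Phi_0+O(\delta^2).
$$
Compute a minimizer of $\Phi$ in each of the eight cosets of $2\z^3$ in $\z^3$. Let $w$ be the one in the coset of $w^*$. Since the midpoint of $w$ and $w^*$ is integral,
$$
\Phi_0\le\Phi\left(\frac{w+w^*}2\right)\le\Phi(w^*)-\frac{c_1\delta_1^2(x-x^*)^2+c_2\delta_2^2(y-y^*)^2}4.
$$
Hence $\vert x-x^*\vert\ll1$ or $\vert y-y^*\vert\ll1$. We complete the list by adding all integers within a suitable constant of the first two coordinates of these eight points.
\end{proof}

\begin{thm}\label{ternary}
For $n\le3$, an optimal matrix, and hence $D(L,M)$, can be computed in polynomial time.
\end{thm}

\begin{proof}
The case $n=1$ is trivial. Otherwise we run through all pairs of good flags and all choices of signs, which suffices by Lemma \ref{flags}. For $n=2$, it remains to minimize a simple function of one integer variable. For $n=3$, we apply Proposition \ref{slice} to each member of the list in Proposition \ref{list}, taken as a value of $x$ and as a value of $y$. We return the best matrix found.
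\end{proof}

\section{Optimal maps between lattices of rank at least four}

Manders and Adleman \cite{ma} proved that the following problem is NP-complete: given nonnegative integers $a,c$ and a positive integer $b$ in binary, decide whether there is an integer $x$ such that
\begin{equation}\label{MA}
x^2\equiv a\pmod b\qquad\text{and}\qquad0\le x\le c.
\end{equation}
We fix an instance of this problem. All numbers constructed below can be computed from it in polynomial time.

\begin{lem}\label{congruence}
There are integers $N\ge3$, $\lambda,\nu\ge0$ and $0\le s_1\le s_2$ such that the polynomial $\phi(s)=\lambda s^2+\nu s+1$ has the following properties.
\begin{itemize}
\item[(i)] The congruence $\phi(s)\equiv0\pmod N$ has a solution in $[s_1,s_2]$ if and only if \eqref{MA} is solvable.
\item[(ii)] The congruence $\phi(s)\equiv2\pmod N$ has no solution.
\end{itemize}
\end{lem}

\begin{proof}
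Let $x_0$ be the largest divisor of $b$ that is prime to $a$, which is found by repeated gcd computations. Then $x_0^2-a$ is prime to $b$. Let $e$ be the least prime such that $e\equiv3\pmod8$ and $e\nmid b$. We have $e\ll\log(2b)$ by the prime number theorem for arithmetic progressions. Put $N=eb$, and choose $\lambda,\nu\in[0,N)$ so that, coefficientwise,
$$
\phi(s)\equiv(s-1)^2\pmod e\qquad\text{and}\qquad\phi(s)\equiv\frac{(e^{-1}s+x_0)^2-a}{x_0^2-a}\pmod b.
$$
Since $2$ is not a square modulo $e$, (ii) holds. Choose $s_1\in[0,N)$ with $s_1\equiv1\pmod e$ and $s_1\equiv-ex_0\pmod b$, and put $s_2=s_1+ec$. The roots of $\phi$ modulo $N$ are exactly the integers $s_1+ex$ with $x^2\equiv a\pmod b$. This gives (i).
\end{proof}

Next we encode this congruence in the distance from a matrix of rank one to $\GL_2(\z)$.

\begin{prop}\label{ball}
There are positive diagonal matrices $P,Q\in\GL_2(\q)$, column vectors $u,v\in\q^2$ and a rational number $0<\gamma<1$ with the following properties.
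\begin{itemize}
\item[(i)] If \eqref{MA} is solvable, then $\Vert P(X-uv^{\mathsf T})Q\Vert\le1-\gamma$ for some $X\in\GL_2(\z)$.
\item[(ii)] If $\Vert P(X-uv^{\mathsf T})Q\Vert\le1$ for some $X\in\GL_2(\z)$, then \eqref{MA} is solvable.
\end{itemize}
\end{prop}

\begin{proof}
With the notation of Lemma \ref{congruence}, put
$$
s_*=\frac{s_1+s_2}2,\qquad t_*=\lambda s_*+\nu,\qquad z_*=\frac{s_*t_*}N,
$$
and
$$
r=\frac{s_2-s_1+1}2,\qquad\gamma=\frac1{4r},\qquad H=8r\big(\lambda r+\phi(s_2)\big).
$$
Choose an integer $W>N(z_*+rH)+s_2(t_*+H)+1$. Every integral $2\times2$ matrix can be written as
$$
X(k,s,t,z)=\begin{pmatrix}N+k&NW+s\\-\lambda NW+t&-\lambda NW^2+\nu W+z\end{pmatrix}
$$
with $k,s,t,z\in\z$. A direct computation shows that
\begin{equation}\label{det}
\det X(0,s,t,z)=NW(\lambda s+\nu-t)+Nz-st.
\end{equation}
In particular, $X(0,s_*,t_*,z_*)$ has rank one, and we write it as $uv^{\mathsf T}$. Let $P=\diag(1,1/H)$ and $Q=\diag(2,1/r)$. Then
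\begin{equation}\label{weighted}
P\big(X(k,s,t,z)-uv^{\mathsf T}\big)Q=\begin{pmatrix}2k&(s-s_*)/r\\2(t-t_*)/H&(z-z_*)/(rH)\end{pmatrix}.
\end{equation}

Assume that $s\in[s_1,s_2]$ and $N\mid\phi(s)$. Take $k=0$, $t=\lambda s+\nu$ and $z=\phi(s)/N$. By \eqref{det}, the determinant is $1$. The first row of \eqref{weighted} has length at most $1-2\gamma$. Since $\vert t-t_*\vert\le\lambda r$, $\vert z-z_*\vert\le\phi(s_2)$ and $r\ge\frac12$, the second row has length at most $\gamma$. This proves (i).

Conversely, assume that the determinant is $\pm1$ and that \eqref{weighted} has norm at most $1$. Then $k=0$, $s\in[s_1,s_2]$, $\vert t\vert\le t_*+H$ and $\vert z\vert\le z_*+rH$. By \eqref{det} and the choice of $W$, we must have $t=\lambda s+\nu$. Hence $Nz-\phi(s)+1=\pm1$, that is, $\phi(s)\equiv0$ or $2\pmod N$. Now (ii) follows from Lemma \ref{congruence}.
\end{proof}

For forms $f$ and $g$, we write $g\circ U\le f$ if $g(U\xi)\le f(\xi)$ for all real vectors $\xi$.

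\begin{prop}\label{domination}
There are positive definite rational ternary forms $f$ and $g$ such that \eqref{MA} is solvable if and only if $g\circ U\le f$ for some $U\in\GL_3(\z)$.
\end{prop}

\begin{proof}
We write vectors as $(\xi_0,x)\in\rr\times\rr^2$, with standard basis $e_0,e_1,e_2$. Let $P,Q,u,v,\gamma$ be as in Proposition \ref{ball}. Choose an integer $\Lambda\ge\vert Pu\vert/\gamma$, and a rational number $\theta>0$ such that $\theta(\Lambda+\vert Pu\vert)$ is smaller than both diagonal entries of $P$. Define
\begin{align*}
f(\xi_0,x)&=G^2\xi_0^2+\Lambda^2(\theta\xi_0-v\cdot x)^2+\vert Q^{-1}x\vert^2,\\
g(\xi_0,x)&=G^2\xi_0^2+\vert P(x-\theta\xi_0u)\vert^2.
\end{align*}
The values $f(e_1)$ and $f(e_2)$ do not depend on $G$, and we take for $G$ an integer whose square exceeds both.

Assume that \eqref{MA} is solvable, and let $X$ be as in Proposition \ref{ball}(i). Then
$$
\vert P(Xx-\theta\xi_0u)\vert\le(1-\gamma)\vert Q^{-1}x\vert+\gamma\Lambda\vert\theta\xi_0-v\cdot x\vert.
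$$
The square of the right hand side is at most $\vert Q^{-1}x\vert^2+\Lambda^2(\theta\xi_0-v\cdot x)^2$. Hence $g\circ U\le f$ for $U=\diag(1,X)$.

Conversely, let $g\circ U\le f$. Since $g(Ue_j)<G^2$ for $j=1,2$, the first row of $U$ is $(\pm1,0,0)$. Replacing $U$ by $-U$ if necessary, we have
$$
U=\begin{pmatrix}1&0\\k&X\end{pmatrix},\qquad k\in\z^2,\quad X\in\GL_2(\z).
$$
The inequality $g(Ue_0)\le f(e_0)$ gives $\vert Pk\vert\le\theta(\Lambda+\vert Pu\vert)$, and so $k=0$. Taking $\xi_0=(v\cdot x)/\theta$, we obtain $\vert P(X-uv^{\mathsf T})x\vert\le\vert Q^{-1}x\vert$ for all $x\in\rr^2$. By Proposition \ref{ball}(ii), \eqref{MA} is solvable.
\end{proof}

\begin{thm}\label{hard}
For every fixed $n\ge4$, the following problem is NP-complete: given lattices $L,M$ of rank $n$ and a rational number $d$, decide whether $D(L,M)\le d$.
\end{thm}

\begin{proof}
By Lemma \ref{entries}, an optimal matrix has polynomial bit size. So the problem lies in NP.

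Let $f$ and $g$ be as in Proposition \ref{domination}. Choose a positive integer $\ell$ such that $\ell^2$ exceeds all the values $f(e_j)$ and $g(e_j)$, and a positive integer $d$ such that $d^2\ge\det f/\det g$. Let $L$ and $M$ be given by
$$
\tilde f=f+d^2\ell^2(\xi_3^2+\dots+\xi_{n-1}^2)\qquad\text{and}\qquad\tilde g=g+\ell^2(\xi_3^2+\dots+\xi_{n-1}^2).
$$

Assume that $g\circ U\le f$ for some $U\in\GL_3(\z)$. The three singular values of $T_U$ are at most $1$, and their product is $(\det g/\det f)^{1/2}\ge1/d$. So they all lie in $[1/d,1]$. Extending $U$ by the identity adds only the singular value $1/d$. Hence $D(L,M)\le d$.

Conversely, let $U\in\GL_n(\z)$ satisfy $\kappa(U)\le d$, and let $T=T_U$. Some column of $U^{-1}$ has a nonzero last entry. So $T^{-1}$ sends a basis vector of $M$, which has length at most $\ell$, to a vector of length at least $d\ell$. Hence $\Vert T^{-1}\Vert\ge d$, and therefore $\Vert T\Vert\le1$. In particular, $\tilde g(Ue_j)<\ell^2$ for $j=0,1,2$, so the last $n-3$ coordinates of these three vectors vanish. The upper left $3\times3$ block $U_0$ of $U$ is then unimodular, and $g\circ U_0\le f$.

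By Proposition \ref{domination}, $D(L,M)\le d$ if and only if \eqref{MA} is solvable.
\end{proof}

\begin{rmk}
The number $D(L,M)$ is algebraic, of bounded degree and of polynomial logarithmic height. So if $D(L,M)>d$, then $D(L,M)\ge(1+2^{-k})d$, where $k$ is polynomial in the length of the input. This has two consequences. First, Theorem \ref{hard} remains true when the lattices are given by bases of $\q^n$, since we may round the matrices $AS$ and $BR$ to polynomially many digits and increase $d$ slightly. Second, for $n\ge4$, the running time in Corollary \ref{fptas} cannot be made polynomial in $\log(1/\e)$ unless $\mathrm P=\mathrm{NP}$.
\end{rmk}

\begin{thebibliography}{abcd}

\bibitem{bpr} S. Basu, R. Pollack and M.-F. Roy, {\em Algorithms in real algebraic geometry}, 2nd ed., Springer, Berlin, 2006.

\bibitem{bds} H. Bennett, D. Dadush and N. Stephens-Davidowitz, {\em On the lattice distortion problem}, 24th European Symposium on Algorithms, LIPIcs \textbf{57}(2016), Article 9.

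\bibitem{di} J. Ding, {\em A proof of a conjecture of C. L. Siegel}, J. Number Theory \textbf{46}(1994), 1--11.

\bibitem{gs} J. von zur Gathen and M. Sieveking, {\em A bound on solutions of linear integer equalities and inequalities}, Proc. Amer. Math. Soc. \textbf{72}(1978), 155--158.

\bibitem{hr} I. Haviv and O. Regev, {\em On the lattice isomorphism problem}, Proc. 25th ACM--SIAM Symposium on Discrete Algorithms (2014), 391--404.

\bibitem{kl} R. Kannan and L. Lov\'asz, {\em Covering minima and lattice-point-free convex bodies}, Ann. of Math. \textbf{128}(1988), 577--602.

\bibitem{kp} L. Khachiyan and L. Porkolab, {\em Integer optimization on convex semialgebraic sets}, Discrete Comput. Geom. \textbf{23}(2000), 207--224.

\bibitem{lll} A. K. Lenstra, H. W. Lenstra, Jr. and L. Lov\'asz, {\em Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261}(1982), 515--534.

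\bibitem{le} H. W. Lenstra, Jr., {\em Integer programming with a fixed number of variables}, Math. Oper. Res. \textbf{8}(1983), 538--548.

\bibitem{ma} K. L. Manders and L. Adleman, {\em NP-complete decision problems for binary quadratics}, J. Comput. System Sci. \textbf{16}(1978), 168--184.

\bibitem{se} M. Seysen, {\em Simultaneous reduction of a lattice basis and its reciprocal basis}, Combinatorica \textbf{13}(1993), 363--376.

\bibitem{sp} T. A. Springer, {\em Linear algebraic groups}, 2nd ed., Birkh\"auser, Boston, 1998.

\end{thebibliography}
\end{document}
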